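\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=24truemm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nodal counts of the right isosceles triangle]{Reciprocity for nodal counts of the right isosceles triangle and their limiting distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the recursion for the number of nodal domains of the Dirichlet eigenfunctions of the right isosceles triangle that Aronovitch--Band--Fajman--Gnutzmann conjectured in 2012.
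We also answer their question whether the normalized nodal counts have a limiting distribution.
The limit exists, its support is $[0,(2-\sqrt2)/\pi]$, and it is singular continuous.
The proofs rest on reciprocity laws for the nodal count, which we obtain from the barcode of a function of one variable.
These laws show that the leading term of the nodal count is a Takagi-type function with a quantum modular transformation law of weight $-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The number $\nu_N$ of nodal domains of the $N$-th eigenfunction of a planar domain is at most $N$, by Courant's theorem.
In this paper, we determine $\nu_N$ and the limiting distribution of $\nu_N/N$ for the standard eigenfunctions of the right isosceles triangle.

Blum--Gnutzmann--Smilansky~\cite{BGS} proposed the distribution of $\nu_N/N$ as a criterion for quantum chaos.
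If the variables separate, the nodal set is a grid, and they found a limiting distribution with an explicit density.
For chaotic billiards the limit is expected to be a point mass, in agreement with the theorem of Nazarov--Sodin~\cite{NS} on random spherical harmonics.
The right isosceles triangle belongs to neither class: its billiard flow is integrable, but the variables do not separate.
We refer to Jain--Samajdar~\cite{JS} for a survey.

The Dirichlet Laplacian on the triangle $0<y<x<\pi$ has the orthogonal basis of eigenfunctions
\[
\varphi_{m,n}(x,y)\coloneqq \sin mx\,\sin ny-\sin nx\,\sin my,\qquad m>n\ge1,
\]
with eigenvalues $m^2+n^2$.
As in \cite{ABFG}, we always work with this basis.
Let $\nu(m,n)$ be the number of nodal domains of $\varphi_{m,n}$.
We call $(m,n)$ \emph{primitive} if $\gcd(m,n)=1$ and $m+n$ is odd.
Every other nodal pattern is tiled by copies of a primitive one.
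For a primitive pair, the nodal set meets the boundary $m+n-3$ times, and
\begin{equation}\label{eq:loops}
\nu(m,n)=1+\frac{m+n-3}{2}+I_{m,n},
\end{equation}
where $I_{m,n}$ is the number of closed nodal loops \cite[Section 2.4]{ABFG}.
Aronovitch--Band--Fajman--Gnutzmann inferred the following formula from tables and checked it for the first $100{,}000$ primitive pairs.

\begin{conj}[{Aronovitch--Band--Fajman--Gnutzmann~\cite[Section 2.5]{ABFG}}]\label{conj:ABFG}
For primitive $(m,n)$, we have $I_{m,n}=\tilde I(n,(m-n-1)/2,0)$.
Here $\tilde I(n,k,l)=0$ if $n=1$ or $k=0$, and otherwise
\[
\tilde I(n,k,l)=
\begin{dcases}
\Big\lfloor\frac{n}{2k+1}\Big\rfloor\big(lk+(2l+1)k^2\big)+\tilde I(n\bmod(2k+1),k,l) & \text{if }2k+1<n,\\
\Big\lfloor\frac{k}{n}\Big\rfloor\Big(l+\frac12\Big)(n^2-n)+\tilde I(n,k\bmod n,l) & \text{if }2k+1>2n,\\
\begin{aligned}
&\Big(l+\frac12\Big)(2k^2+n^2-n-2nk+k)+\frac k2\\
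&\qquad+\tilde I(2k-n+1,n-k-1,l+1)
\end{aligned} & \text{if }n<2k+1<2n.
\end{dcases}
\]
\end{conj}

\begin{thm}\label{thm:main}
The recursion in Conjecture~\ref{conj:ABFG} holds for every primitive pair.
\end{thm}

Let $N(m,n)$ be the index of $\varphi_{m,n}$ when the basis is ordered by eigenvalue, with ties broken arbitrarily, and put $\xi(m,n)\coloneqq\nu(m,n)/N(m,n)$.
In \cite[Section 3.1]{ABFG}, the conjectural recursion was applied to about $66$ million eigenfunctions.
The histograms of $\xi$ showed many peaks, which kept moving and sharpening as the energy grew.
The authors left open whether a limiting distribution exists.
They suggested that each peak might tend to a point mass, and asked whether the limit has fractal features.
Our second result settles these questions.

\begin{thm}\label{thm:distribution}
There is a probability measure $\mu$ on $\R$ such that, for all $g>0$ and $c\in\R$,
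\[
\lim_{E\to\infty}
\frac{\#\{(m,n)\mid E\le m^2+n^2\le(1+g)E,\ \xi(m,n)\le c\}}{\#\{(m,n)\mid E\le m^2+n^2\le(1+g)E\}}
=\mu((-\infty,c]).
\]
It has the following properties.
\begin{enumerate}
\item The support of $\mu$ is the interval $[0,(2-\sqrt2)/\pi]$. This interval is also the set of limit points of $\xi(m,n)$ along primitive pairs.
\item The measure $\mu$ has no atoms.
\item The measure $\mu$ is singular with respect to Lebesgue measure.
\end{enumerate}
\end{thm}

Thus the limit has neither a density, as in the separable case, nor a point mass, as expected in the chaotic case.

Both theorems come from the following reciprocity laws.
Like the reciprocity law for Dedekind sums, they have polynomial error terms and compute $\nu$ by a Euclidean algorithm.

\begin{thm}[Reciprocity for nodal counts]\label{thm:reciprocity}
For primitive $(m,n)$, we have
\begin{align*}
\nu(2m-n,m)-\nu(m,n)&=\frac{(m-n+1)^2}{4},\\
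\nu(m+2n,n)-\nu(m,n)&=\frac{n(n+1)}{2},\\
\nu(2m+n,m)-\nu(m,n)&=\frac{(m-n+1)^2}{4}+\frac{n(n+1)}{2}+n(m-n).
\end{align*}
\end{thm}

These three substitutions generate all primitive pairs from $(2,1)$.
This is the classical ternary tree of Pythagorean triples; see Romik~\cite{Romik}.
On the ratio $x=n/m$ they act by
\[
A(x)\coloneqq\frac1{2-x},\qquad B(x)\coloneqq\frac{x}{2x+1},\qquad C(x)\coloneqq\frac1{2+x},
\]
which map $[0,1]$ onto $[1/2,1]$, $[0,1/3]$ and $[1/3,1/2]$ respectively.
Let $\calJ$ be the set of intervals $\gamma([0,1])$, where $\gamma$ runs over the words in $A,B,C$ whose rightmost letter is $C$.
For $J=[\alpha,\beta]$, put
\[
P_J(x)\coloneqq\frac{(x-\alpha)(\beta-x)}{\beta-\alpha}\quad(x\in J),\qquad P_J(x)\coloneqq0\quad(x\notin J),
\]
and define
\begin{equation}\label{eq:Lambda}
\Lambda(x)\coloneqq\frac{x(1-x)}4+\frac12\sum_{J\in\calJ}P_J(x),
\qquad
\Xi(x)\coloneqq\frac8\pi\,\frac{\Lambda(x)}{1+x^2}
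\qquad(0\le x\le1).
\end{equation}

\begin{thm}\label{thm:asymptotic}
The function $\Lambda$ is continuous and satisfies
\begin{equation}\label{eq:modular}
\begin{aligned}
(2-x)^2\Lambda(Ax)-\Lambda(x)&=\tfrac14(1-x)^2,\\
(2x+1)^2\Lambda(Bx)-\Lambda(x)&=\tfrac12x^2,\\
(2+x)^2\Lambda(Cx)-\Lambda(x)&=\tfrac14(1-x)^2+\tfrac12x^2+x(1-x).
\end{aligned}
\end{equation}
For all integers $m>n\ge1$, we have
\[
0<\nu(m,n)-m^2\Lambda\Big(\frac nm\Big)<\frac32\,m\gcd(m,n).
\]
\end{thm}

The equations \eqref{eq:modular} are transformation laws of weight $-2$ of the kind studied by Zagier~\cite{Zagier} under the name of quantum modularity.
The measure $\mu$ in Theorem~\ref{thm:distribution} is the image of $\frac4\pi\frac{dx}{1+x^2}$ under $\Xi$.

Let us describe the method and its relation to earlier work.
The nodal set of $\varphi_{m,n}$ has the form $\{\theta(x)-\theta(y)\in\Z\}$ for a function $\theta$ of one variable.
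We express $\nu(m,n)$ through the barcode of $\theta$, using the degree zero case of the K\"unneth formula for persistence modules; see Polterovich--Shelukhin--Stojisavljevi\'c~\cite{PSS}.
Barcodes were used to bound the oscillation of eigenfunctions in \cite{PPS,BPPPSS}, and here they give an exact count.
The critical values of $\theta$ follow a deterministic walk driven by a rotation.
We compute the barcode by a renormalization of the type used for such walks by Aaronson--Keane~\cite{AK} and Ralston~\cite{Ralston}.
The second law in Theorem~\ref{thm:reciprocity} was stated by Samajdar--Jain~\cite{SJ} on the basis of computed nodal counts.
The singularity of $\mu$ is an analogue of Buczolich's theorem~\cite{Buczolich} that the Takagi function has singular occupation measure.
We prove it by magnifying the graph of $\Xi$.

Section~\ref{sec:barcode} expresses the nodal count through a barcode, and Section~\ref{sec:reciprocity} computes this barcode and proves Theorem~\ref{thm:reciprocity}.
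Section~\ref{sec:asymptotic} contains the proof of Theorem~\ref{thm:asymptotic}.
Section~\ref{sec:singular} treats the value distribution of $\Xi$.
Theorems~\ref{thm:main} and~\ref{thm:distribution} are deduced in Section~\ref{sec:proof}.

\subsection*{Notations}
\begin{itemize}
\item For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise.
\item We write $b_0(X)$ for the number of connected components of $X$.
\item For $X\subset\R$, we write $|X|$ for its Lebesgue measure.
\item Words in $A,B,C$ are read as compositions of maps.
\end{itemize}

\section{Nodal domains and barcodes}\label{sec:barcode}

In this section $(m,n)$ is a primitive pair, and we write
\[
d\coloneqq m-n=2k+1.
\]
Primitive pairs correspond in this way to coprime integers $m>d\ge1$ with $d$ odd.

\subsection{The phase function}

A \emph{zigzag} is a finite real sequence $Y=(y_0,y_1,\dots)$ whose consecutive differences are nonzero and alternate in sign.
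We call a pair of consecutive entries an \emph{edge}, and $|y_{j+1}-y_j|$ its \emph{length}.

\begin{dfn}\label{dfn:zigzag}
Define the \emph{labels} $t_j\in\{0,\dots,k\}$ for $0\le j\le d$ and the \emph{weights} $w_j\ge1$ for $0\le j<d$ by
\[
t_j\coloneqq\dist(jm,d\Z),\qquad
w_j\coloneqq\#\Big\{i\in\Z\ \Big|\ \frac{jm}d<i<\frac{(j+1)m}d\Big\}.
\]
Put $W_j\coloneqq\sum_{0\le i<j}(-1)^iw_i$ and $L(m,d)\coloneqq\max_jW_j-\min_jW_j$.
For a strictly increasing map $\rho\colon\{0,\dots,k\}\to(0,1/4)$, let $Y(m,d;\rho)$ be the zigzag
\[
y_j\coloneqq W_j+(-1)^j\rho(t_j),\qquad 0\le j\le d.
\]
\end{dfn}

The local minima of this zigzag are the entries of even index.
Its edge lengths are
\begin{equation}\label{eq:length}
|y_{j+1}-y_j|=w_j-\rho(t_j)-\rho(t_{j+1})\in\Big(w_j-\frac12,\,w_j\Big),
\end{equation}
and $L(m,d)=\lceil\max Y-\min Y\rceil$.
The labels and the weights are palindromic.
Since $d$ is odd and coprime to $m$, each of $0,\dots,k$ is the label of exactly one local minimum and exactly one local maximum.

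As $\gcd(m,n)=1$, the smooth curve $(\sin mx,\sin nx)/\sin x$, $0\le x\le\pi$, avoids the origin.
We write it as $R(x)(\cos\pi\theta(x),\sin\pi\theta(x))$, with $R>0$, $\theta$ continuous and $\pi\theta(0)=\arctan(n/m)$.
Then
\begin{equation}\label{eq:phase}
\varphi_{m,n}(x,y)=R(x)R(y)\sin x\,\sin y\,\sin\pi\big(\theta(y)-\theta(x)\big).
\end{equation}
Since $m+n$ is odd, $\tan\pi\theta(\pi-x)=-\tan\pi\theta(x)$. Hence
\begin{equation}\label{eq:symmetry}
\theta(x)+\theta(\pi-x)\ \text{ is a constant integer.}
\end{equation}

\begin{lem}\label{lem:phase}
There are points $0=x_0<x_1<\dots<x_d=\pi$ such that $\theta$ is strictly monotone on each $[x_j,x_{j+1}]$ and $(\theta(x_j))_j=Y(m,d;\rho)$ for some $\rho$ as in Definition~\ref{dfn:zigzag}.
\end{lem}

\begin{proof}
On $(0,\pi)$, the derivative $\theta'$ has the sign of
\[
V(x)\coloneqq n\cos nx\,\sin mx-m\sin nx\,\cos mx,
\qquad\text{and}\qquad V'(x)=(m^2-n^2)\sin mx\,\sin nx.
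\]
Put $z_i\coloneqq i\pi/m$. Then
\[
V(z_i)=-(-1)^im\sin nz_i=m\sin(id\pi/m),
\]
which has sign $(-1)^j$ for $jm/d<i<(j+1)m/d$.

The function $\sin nx$ has at most one zero in $[z_i,z_{i+1}]$.
If it has none in the interior, then $V$ is strictly monotone on this interval.
If it has a zero $z$ in the interior, then $V(z_i)$, $V(z)$ and $V(z_{i+1})$ all have the sign of $(-1)^i\cos nz$.
In that case $V$ does not vanish on $[z_i,z_{i+1}]$, being monotone on either side of $z$.
It follows that $V$ has exactly $d-1$ zeros $x_1<\dots<x_{d-1}$ in $(0,\pi)$, and changes sign at each.
The point $x_j$ lies in $(z_i,z_{i+1})$ with $i=\lfloor jm/d\rfloor$, and $\sin nx$ does not vanish on this interval.
To $j=0$ and $j=d$ we attach $i=0$ and $i=m-1$.

The function $\theta$ takes values in $\frac12+\Z$ exactly at $z_1,\dots,z_{m-1}$, and crosses these levels in the direction of $V(z_i)$.
On the interval attached to $j$, it therefore stays between $W_j$ and $W_j+(-1)^j/2$, and it does not reach $W_j$.
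Thus $\theta(x_j)=W_j+(-1)^j\rho_j$, where $0<\rho_j<1/2$ and $\tan\pi\rho_j$ is the infimum of $|\sin nx/\sin mx|$ on $(z_i,z_{i+1})$.

Substitute $mx=(i+\frac12)\pi+\zeta$ with $|\zeta|<\pi/2$, and use $|d(i+\frac12)-jm|=d/2-t_j$. This gives
\[
\tan\pi\rho_j=G(t_j),\qquad
G(t)\coloneqq\inf_{0\le\zeta<\pi/2}\frac1{\cos\zeta}\cos\Big(\frac{n\zeta+\pi(d/2-t)}{m}\Big).
\]
For $0\le t\le k$, the argument of the last cosine lies in $(0,\pi/2)$.
So the expression under the infimum is strictly increasing in $t$.
The infimum is attained when $t>0$, and hence $G$ is strictly increasing.
Taking $\zeta=0$ gives $G(t)<1$.
We may therefore take $\rho=\pi^{-1}\arctan G$.
\end{proof}

\subsection{The module of a zigzag}

Let $\calR\coloneqq\Q[T^a\mid a\in\R_{\ge0}]$, graded by $\deg T^a=a$.
For $b<c\le\infty$, let $\calR[b,c)$ be the graded $\calR$-module with one generator $e$ of degree $b$ and the relation $T^{c-b}e=0$.
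There is no relation if $c=\infty$.
We call such a module a \emph{bar}. We have
\begin{equation}\label{eq:tensor}
\calR[b_1,c_1)\otimes_{\calR}\calR[b_2,c_2)\cong\calR\big[b_1+b_2,\ \min(c_1+b_2,\,b_1+c_2)\big).
\end{equation}

\begin{dfn}
For a zigzag $Y$, let $M(Y)$ be the graded $\calR$-module with generators $e_j$ of degree $y_j$ and, for each edge, the relation
\[
T^{c-y_j}e_j=T^{c-y_{j+1}}e_{j+1},\qquad c=\max(y_j,y_{j+1}).
\]
\end{dfn}

Reversing $Y$ does not change $M(Y)$.
Neither does deleting a local maximum at an end of $Y$.

\begin{lem}[Cancellation]\label{lem:cancel}
Suppose that an edge of $Y$, with entries $b<c$, is no longer than any adjacent edge, and that its entry $c$ is not an end of $Y$.
Let $Y'$ be obtained by deleting the two entries. Then
\[
M(Y)\cong M(Y')\oplus\calR[b,c).
\]
If neither entry is an end of $Y$, then $Y'$ has the same maximum and minimum as $Y$, and the new edge is at least as long as each of the three edges that it replaces.
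\end{lem}

\begin{proof}
After reversing $Y$ if necessary, we have $b=y_j$ and $c=y_{j+1}$.
By assumption $y_{j+2}\le b$, and $y_{j-1}\ge c$ if $j\ge1$.
Eliminate $e_{j+1}$, and replace $e_j$ by $e\coloneqq e_j-T^{b-y_{j+2}}e_{j+2}$.
The relations of the two edges at $y_{j+1}$ reduce to $T^{c-b}e=0$.
Given this, the relation $e_{j-1}=T^{y_{j-1}-b}e_j$ is equivalent to $e_{j-1}=T^{y_{j-1}-y_{j+2}}e_{j+2}$, which is the relation of the new edge of $Y'$.
The last assertion follows from $y_{j+2}\le b<c\le y_{j-1}$.
\end{proof}

\subsection{A counting formula}

Fix $\rho$. We say that a bar has \emph{type} $(\ell,t,t')$ if it equals $\calR[u+\rho(t),\,u+\ell-\rho(t'))$ for some integers $u$ and $\ell\ge1$.
We say that it has type $(\infty,t,0)$ if it equals $\calR[u+\rho(t),\infty)$ for some integer $u$.
The last entry of an infinite type plays no role.

\begin{prop}\label{prop:count}
Let $\rho$ be as in Lemma~\ref{lem:phase}.
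Suppose that $M(Y(m,d;\rho))$ is a direct sum of bars of types $(\ell_i,p_i,q_i)$, $0\le i\le k$, where $\ell_i=\infty$ exactly for $i=0$. Then
\begin{equation}\label{eq:count}
\nu(m,n)=L(m,d)+\sum_{(i,j)\ne(0,0)}\min\big(\ell_i-[p_j<q_i],\ \ell_j-[p_i<q_j]\big).
\end{equation}
\end{prop}

\begin{proof}
Put $F(x,y)\coloneqq\theta(x)-\theta(\pi-y)$ on $[0,\pi]^2$, and $\beta(s)\coloneqq b_0(\{F<s\})$.
By \eqref{eq:symmetry}, $F$ differs from $\theta(x)+\theta(y)$ by a constant integer, and $F(\pi-x,\pi-y)=-F(x,y)$.
The function $\varphi_{m,n}$ is antisymmetric, so it has $2\nu(m,n)$ nodal domains in the square.
By \eqref{eq:phase},
\[
2\nu(m,n)=\sum_{s\in\Z}b_0(\{s<F<s+1\}).
\]
The open sets $\{F<s+1\}$ and $\{F>s\}$ cover the square, which is contractible.
By the Mayer--Vietoris sequence, the summand equals $\beta(s+1)+\beta(-s)-1$.
This is invariant under $s\mapsto-1-s$, and so
\begin{equation}\label{eq:beta}
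\nu(m,n)=\sum_{s\le0}\beta(s)+\sum_{s\ge1}(\beta(s)-1).
\end{equation}

After a homeomorphism of $[0,\pi]$, the function $\theta$ is affine on each $[x_j,x_{j+1}]$.
Then $\theta(x)+\theta(y)$ is affine on each cell of the grid with vertices $(x_i,x_j)$.
Hence the components of a sublevel set correspond to the components of the subgraph spanned by the vertices in that set.
On the other hand, put $M\coloneqq M(Y(m,d;\rho))$.
The degree $s$ part of $M\otimes_{\calR}M$ has one generator for each vertex with $y_i+y_j\le s$, and its relations identify adjacent vertices.
Its dimension is therefore $b_0(\{\theta(x)+\theta(y)\le s\})$.
Consequently $b_0(\{\theta(x)+\theta(y)<s\})$ is the number of bars $\calR[b,c)$ of $M\otimes_{\calR}M$ with $b<s\le c$.

By \eqref{eq:tensor}, these bars are indexed by the ordered pairs $(i,j)$.
The only infinite one comes from $(0,0)$.
It contributes $1$ to $\beta(s)$ when $s>\min F=\min\theta-\max\theta$.
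Together with the terms $-1$, it therefore contributes $\lceil\max\theta-\min\theta\rceil=L(m,d)$ to \eqref{eq:beta}.
A finite bar $\calR[b,c)$ contributes $\lfloor c\rfloor-\lfloor b\rfloor$.
Write the bars of $M$ as $\calR[b_i,c_i)$.
Since $\rho$ is strictly increasing with values in $(0,1/4)$, we have
\[
\lfloor c_i+b_j\rfloor-\lfloor b_i+b_j\rfloor=\ell_i-[p_j<q_i]\qquad(i\ne0).
\]
With \eqref{eq:tensor}, this gives \eqref{eq:count}.
\end{proof}

\section{Reciprocity for nodal counts}\label{sec:reciprocity}

\subsection{Renormalization of the barcode}

Let $m>d\ge3$ be coprime, with $d=2k+1$. We write
\begin{equation}\label{eq:step}
m=ad+\varepsilon r\quad(a\in\Z,\ \varepsilon=\pm1,\ 1\le r\le k),
\qquad d'\coloneqq d-2r,\qquad m'\coloneqq ad'+r.
\end{equation}
Then $a\ge1$, and $a\ge2$ if $\varepsilon=-1$.
The integers $m'>d'\ge1$ are again coprime, and $d'=2(k-r)+1$.

\begin{prop}\label{prop:renormalization}
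For all coprime $m>d=2k+1\ge1$, the module $M(Y(m,d;\rho))$ is a direct sum of one infinite bar and $k$ finite bars.
Their types $(\ell,t,t')$ do not depend on $\rho$ and satisfy $\ell\ge\lfloor m/d\rfloor$.
If $d=1$, the only type is $(\infty,0,0)$, and $L(m,1)=m-1$.
If $d\ge3$, then $L(m,d)=L(m',d')$, and the types are as follows.
\begin{enumerate}
\item For $\varepsilon=1$, take the types of $(m',d')$ and add $(a,t,d-r-t)$ for $k-r<t\le k$.
\item For $\varepsilon=-1$, take the types of $(m',d')$ with their labels increased by $r$, and add $(a-1,t,r-t)$ for $0\le t<r$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $d=1$ is immediate.
It suffices to prove the recursive description, since the other assertions follow from it by induction on $d$.
We place the $j$-th entry of $Y\coloneqq Y(m,d;\rho)$ at the point $jr$ of the real line.
Its label is the distance from this point to $d\Z$.
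Directly from Definition~\ref{dfn:zigzag}, the labels and weights of $(m',d')$ are
\begin{equation}\label{eq:primed}
\dist(jr,d'\Z)\qquad\text{and}\qquad a+\#\big(d'\Z\cap(jr,(j+1)r)\big).
\end{equation}

(1) Here $w_j=a+\#(d\Z\cap(jr,(j+1)r))$.
Consider the $r$ disjoint intervals
\[
\Big(ud+\frac d2-r,\ ud+\frac d2+r\Big),\qquad 0\le u<r.
\]
They contain exactly the entries with label greater than $k-r$.
Each contains two consecutive entries, one on either side of its center.
These form an edge of weight $a$ whose labels add up to $d-r$.
An adjacent edge either has weight $a+1$, or has weight $a$ and leads to an entry with label at most $k-r$.
In both cases it is longer, by \eqref{eq:length}.

These $r$ edges are disjoint, and a cancellation does not shorten the edges adjacent to the remaining ones.
So Lemma~\ref{lem:cancel} cancels all of them, and the maximum and minimum are preserved.
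Each label in $(k-r,k]$ occurs at exactly one local minimum.
Hence the bars that split off have the stated types.

Now collapse each of the $r$ intervals to a point.
The surviving entries move to $0,r,\dots,d'r$, and $ud$ moves to $ud'$.
Their labels become their distances to $d'\Z$.
Consider an edge of the new zigzag that passes over $e$ cancelled edges and $f$ multiples of $d$.
Its weight is the alternating sum $(e+1)a+f-ea=a+f$.
By \eqref{eq:primed}, the new zigzag is $Y(m',d';\rho)$, with $\rho$ restricted to $\{0,\dots,k-r\}$.

(2) Here $w_j=a-\#(d\Z\cap[jr,(j+1)r])$.
Thus $r+1$ edges have weight $a-1$, namely those containing $0,d,\dots,rd$, and all others have weight $a$.
No two edges of weight $a-1$ are adjacent, since $2r<d$.
By \eqref{eq:length}, each of them is shorter than its neighbors.

The first and the last edge are among them.
Hence $Y^\circ\coloneqq(y_1,\dots,y_{d-1})$ has the same maximum and minimum as $Y$.
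Cancelling the first edge splits off a bar of type $(a-1,0,r)$ and leaves $(y_2,\dots,y_d)$.
This sequence differs from $Y^\circ$ only by local maxima at the ends, so its module is $M(Y^\circ)$.

The other $r-1$ edges of weight $a-1$ lie in the intervals $(ud-r,ud+r)$, $1\le u<r$.
They consist of the entries of $Y^\circ$ with label less than $r$, and the two labels on each edge add up to $r$.
Cancelling them splits off bars of types $(a-1,t,r-t)$ for $1\le t<r$, and preserves the maximum and minimum.

Collapse these $r-1$ intervals, and move the point $r$ to $0$.
The surviving entries of $Y^\circ$ move to $0,r,\dots,d'r$, and the $u$-th interval moves to $ud'$.
The label of a surviving entry is $r$ plus its distance to $d'\Z$.
An edge that passes over $e$ cancelled edges has weight $(e+1)a-e(a-1)=a+e$.
By \eqref{eq:primed}, the new zigzag has the same edge lengths as $Y(m',d';\rho')$, where $\rho'(t)\coloneqq\rho(t+r)$, but it starts with a local maximum.
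These lengths are palindromic and their number is odd.
So the reversed zigzag is a translate of $Y(m',d';\rho')$.
It starts with $y_{d-1}=W_{d-1}+\rho'(0)$, so the translation is by an integer.
\end{proof}

\subsection{Proof of the reciprocity laws}

Put $\Phi(m,d)\coloneqq\nu(m,m-d)$.

\begin{prop}\label{prop:step}
We have $\Phi(m,1)=m-1$. In the notation of \eqref{eq:step},
\begin{equation}\label{eq:Phi}
\Phi(m,d)-\Phi(m',d')=(a-1)\,r\,(d-r+1)+\varepsilon\,\frac{r(r+1)}2.
\end{equation}
\end{prop}

\begin{proof}
We insert Proposition~\ref{prop:renormalization} into \eqref{eq:count}.
The first claim is then clear.
For the second, call the $(d'+1)/2$ bars that come from $(m',d')$ old, and the other $r$ bars new.
The term $L(m,d)$ and the pairs of old bars add up to $\Phi(m',d')$.

Let the $i$-th bar be new and the $j$-th old.
Then $\ell_j-[p_i<q_j]\ge a-1$, because $\ell_j\ge\lfloor m'/d'\rfloor\ge a$.
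If $\varepsilon=1$, then $\ell_i=a$ and $p_j\le k-r<q_i$.
If $\varepsilon=-1$, then $\ell_i=a-1$ and $p_j\ge r\ge q_i$.
In both cases the pair contributes $a-1$.
There are $r(d'+1)$ ordered pairs consisting of one new and one old bar.

Now let both bars be new.
If $\varepsilon=1$, they contribute $a-[p_i+p_j<d-r]$, where $p_i,p_j$ run over $(k-r,k]$.
The inequality holds for $r(r-1)/2$ ordered pairs.
If $\varepsilon=-1$, they contribute $a-1-[p_i+p_j<r]$, where $p_i,p_j$ run over $[0,r)$.
The inequality holds for $r(r+1)/2$ ordered pairs.
In both cases the total is $(a-1)r^2+\varepsilon r(r+1)/2$.
Since $d'+1+r=d-r+1$, we obtain \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
Let $d=m-n$. The first law states that
\begin{equation}\label{eq:translation}
\Phi(m+d,d)-\Phi(m,d)=\frac{(d+1)^2}4.
\end{equation}
This holds for $d=1$.
For $d\ge3$, replacing $m$ by $m+d$ increases $a$ by $1$ and $m'$ by $d'$.
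By \eqref{eq:Phi} and induction on $d$, the left side is $(d'+1)^2/4+r(d-r+1)=(d+1)^2/4$.

Put $D\coloneqq d+2n$.
Then $\nu(m+2n,n)=\Phi(D+n,D)$ and $\nu(2m+n,m)=\Phi(2D-n,D)$.
We apply \eqref{eq:Phi} with $r=n$, first for $(a,\varepsilon)=(1,1)$ and then for $(a,\varepsilon)=(2,-1)$:
\begin{align*}
\Phi(D+n,D)&=\Phi(m,d)+\frac{n(n+1)}2,\\
\Phi(2D-n,D)&=\Phi(m+d,d)+nd+\frac{n(n+1)}2.
\end{align*}
The first line is the second law. The second line and \eqref{eq:translation} give the third.
\end{proof}

\begin{rem}
For example, $\nu(2,1)=1$ gives $\nu(4,1)=2$ and then $\nu(9,4)=2+4+1+3=10$.
This agrees with the nodal pattern drawn in \cite[Sections 2.3 and 2.4]{ABFG}, which has ten boundary points and four loops.
\end{rem}

\section{An asymptotic formula}\label{sec:asymptotic}

\subsection{A symmetric coordinate}

Put $\lambda\coloneqq\sqrt2-1=\tan(\pi/8)$ and $\kappa\coloneqq\lambda^2$, so that $1-\kappa=2\lambda$.
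The coordinate
\[
v=\tau(x)\coloneqq\frac{x-\lambda}{\lambda(1+\lambda x)}=\frac1\lambda\tan\Big(\arctan x-\frac\pi8\Big)
\]
sends $0,\frac13,\frac12,1$ to $-1,-\kappa,\kappa,1$.
The maps $A$ and $B$ are parabolic, with fixed points $x=1$ and $x=0$, and $C$ fixes $x=\lambda$ and $x=-1/\lambda$.
In the coordinate $v$ they are therefore given by
\begin{equation}\label{eq:ABC}
\frac1{1-A(v)}=\frac1{1-v}+\frac1{\sqrt2},\qquad B(v)=-A(-v),\qquad C(v)=-\kappa v.
\end{equation}

Let $\gamma$ be a real M\"obius map with no pole on $[-1,1]$, and let $0<b<1$. Then
\begin{equation}\label{eq:contraction}
|\gamma([-b,b])|\le b\,|\gamma([-1,1])|.
\end{equation}
Indeed, up to an affine map we have $\gamma(v)=v/(1+cv)$ with $|c|<1$, and the ratio of the two lengths is $b(1-c^2)/(1-b^2c^2)$.

If a M\"obius map $\gamma$ has no pole on $J$, then $(\gamma x-\gamma y)^2=\gamma'(x)\gamma'(y)(x-y)^2$ gives
\begin{equation}\label{eq:covariance}
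P_{\gamma J}(\gamma x)=|\gamma'(x)|\,P_J(x).
\end{equation}
We put
\[
H(x)\coloneqq\sum_{J\in\calJ}P_J(x),\qquad h(v)\coloneqq\sum_{J\in\calJ}P_{\tau J}(v),
\]
so that $h(\tau x)=\tau'(x)H(x)$.

\begin{lem}\label{lem:h}
The function $h$ is continuous and even on $[-1,1]$, and it vanishes at $\pm1$ and $\pm\kappa$.
Its maximum is $h(0)=\kappa/(2-2\kappa)=\lambda/4$. In the coordinate $v$, we have
\begin{equation}\label{eq:Xi}
\Xi=\frac\lambda\pi\cdot\frac{1-v^2+4h(v)}{1+\kappa v^2}.
\end{equation}
In particular, $\Xi$ is continuous, it is even in $v$, and its range is $[0,(2-\sqrt2)/\pi]$.
\end{lem}

\begin{proof}
Consider the intervals $\tau J$ whose word contains the letter $C$ exactly $i$ times.
They have disjoint interiors, and by \eqref{eq:contraction} their lengths are at most $2\kappa^i$.
The sum of the corresponding $P_{\tau J}$ is therefore $1$-Lipschitz and at most $\kappa^i/2$.
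Equality holds at $v=0$, by the word $C^i$.
Summing over $i\ge1$ gives continuity and the maximum.
The function $h$ is even by \eqref{eq:ABC}.
None of the points $\pm1,\pm\kappa$ is interior to an interval $\tau J$, so $h$ vanishes there.

Formula \eqref{eq:Xi} follows from \eqref{eq:covariance} and $(1+x^2)^{-1}=\lambda\tau'(x)/(1+\kappa v^2)$.
It shows that $\Xi\ge0$, that $\Xi$ vanishes at $v=\pm1$, and that its maximum is $\lambda(1+\lambda)/\pi=(2-\sqrt2)/\pi$.
\end{proof}

\subsection{Proof of the asymptotic formula}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Continuity follows from Lemma~\ref{lem:h}.
In the coordinate $x$, formula \eqref{eq:covariance} gives
\[
(2-x)^2H(Ax)=(2x+1)^2H(Bx)=H(x),\qquad (2+x)^2H(Cx)=H(x)+x(1-x).
\]
The same three operations send $x(1-x)$ to $1-x$, $x(1+x)$ and $1+x$.
This proves \eqref{eq:modular}.

Put $\delta(m,n)\coloneqq\nu(m,n)-m^2\Lambda(n/m)$.
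We first show that
\begin{equation}\label{eq:delta}
0<\delta(m,n)\le\tfrac34(m-1)\qquad\text{for primitive }(m,n).
\end{equation}
We have $\delta(2,1)=3/4$.
For any other primitive pair, $n/m$ is interior to one of the intervals $A([0,1])$, $B([0,1])$, $C([0,1])$.
So the pair arises from a smaller primitive pair by one of the substitutions in Theorem~\ref{thm:reciprocity}.
When these are applied to $(m,n)$, with $d=m-n$, they increase $m$ by $d$, $2n$ and $d+2n$.
By Theorem~\ref{thm:reciprocity} and \eqref{eq:modular}, they increase $\delta$ by
\[
\frac{2d+1}4,\qquad\frac n2,\qquad\frac{2d+1}4+\frac n2.
\]
So \eqref{eq:delta} follows by induction.

A general pair is $e(m_0,n_0)$ or $e(m_0+n_0,m_0-n_0)$, where $e=\gcd(m,n)$ and $(m_0,n_0)$ is primitive.
Each $\varphi_{m,n}$ is odd under reflection in the sides of the triangle, and
\[
\varphi_{em,en}(x,y)=\varphi_{m,n}(ex,ey),\qquad\varphi_{m+n,m-n}(x,y)=\varphi_{m,n}(x+y,x-y).
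\]
Hence $\nu(em,en)=e^2\nu(m,n)$ and $\nu(m+n,m-n)=2\nu(m,n)$, as observed in \cite[Section 2.1]{ABFG}.
The function $m^2\Lambda(n/m)=\frac\pi8(m^2+n^2)\,\Xi(n/m)$ obeys the same two rules, because $x\mapsto(1-x)/(1+x)$ is the map $v\mapsto-v$.
Thus $\delta(m,n)$ is $e^2\delta(m_0,n_0)$ or $2e^2\delta(m_0,n_0)$.
Since $em_0\le m$, the theorem follows from \eqref{eq:delta}.
\end{proof}

\section{Value distribution of the limit function}\label{sec:singular}

In this section we use only the coordinate $v$.
We regard $\Xi$ as the function \eqref{eq:Xi} on $[-1,1]$, and $A,B,C$ as the maps \eqref{eq:ABC}.
Our aim is the following statement.

\begin{prop}\label{prop:singular}
The image of Lebesgue measure on $[-1,1]$ under $\Xi$ has no atoms and is singular.
\end{prop}

\subsection{Tangent functions}

\begin{dfn}
Let $f$ be a continuous real function on a compact interval.
\begin{enumerate}
\item Put $D(f)\coloneqq\sup_U|f^{-1}(U)|/|U|\in(0,\infty]$, where $U$ runs over the nonempty bounded open intervals.
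\item A \emph{tangent} of $f$ at $z$ is a uniform limit on $[-1,1]$ of functions
\begin{equation}\label{eq:rescale}
f_j(v)=\frac{f(c_j+r_jv)-f(c_j)}{r_j},
\end{equation}
where the intervals $[c_j-r_j,c_j+r_j]$ lie in the domain of $f$, contain $z$, and have $r_j\to0$.
\end{enumerate}
\end{dfn}

The quantity $D$ does not increase under restriction or under the rescaling \eqref{eq:rescale}.
If $f_j\to f^*$ uniformly and $U$ is open, Fatou's lemma gives
\begin{equation}\label{eq:Fatou}
|(f^*)^{-1}(U)|\le\liminf_j|f_j^{-1}(U)|.
\end{equation}
Hence $D$ is lower semicontinuous, and $D(f^*)\le D(f)$ for every tangent $f^*$ of $f$.

For a M\"obius map $\gamma$ with no pole on $[-1,1]$, define $h_\gamma$ on $\gamma([-1,1])$ by
\[
h_\gamma\coloneqq\sum_{J\in\calJ}P_{\gamma\tau J},\qquad\text{so that}\qquad h_\gamma(\gamma v)=|\gamma'(v)|\,h(v).
\]
For $s\in\R$ and $|v|\le1$, put
\[
K_s(v)\coloneqq h(v)-h(0)-\frac{v^2}{2(1-\kappa)}+sv.
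\]
The function $K_0$ is even, with $K_0(0)=0$ and $K_0(1)<0$. So no $K_s$ is constant.
By \eqref{eq:covariance} we have $h(\kappa v)=\kappa h(v)+\kappa(1-v^2)/2$, which is equivalent to
\begin{equation}\label{eq:homogeneous}
K_0(\kappa v)=\kappa K_0(v).
\end{equation}

\begin{lem}\label{lem:tangent}
Let $Q$ be a polynomial, and suppose that $f=h_\gamma+Q$ near $z=\gamma(0)$.
Then $K_s$ is a tangent of $f$ at $z$, where
\[
s=Q'(z)+h(0)\,\frac{\gamma''(0)}{|\gamma'(0)|}.
\]
\end{lem}

\begin{proof}
Put $\omega(y)\coloneqq|\gamma'(\gamma^{-1}y)|$, so that $\omega'(z)=\gamma''(0)/|\gamma'(0)|$.
Near $z$ we have $f(y)=\omega(y)K_0(\gamma^{-1}y)+S(y)$, where $S$ is smooth and $S'(z)=s$.
Take $c_j=z$ and $r_j=\omega(z)\kappa^j$.
Then $\gamma^{-1}(z+r_jv)=\pm\kappa^j(v+O(\kappa^j))$.
By \eqref{eq:homogeneous} and the uniform continuity of $K_0$,
\[
K_0\big(\gamma^{-1}(z+r_jv)\big)=\kappa^{j-1}K_0\big(\kappa v+O(\kappa^j)\big)=\kappa^j\big(K_0(v)+o(1)\big)
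\]
uniformly for $|v|\le1$. Hence $f_j\to K_s$ uniformly.
\end{proof}

\begin{lem}\label{lem:infinite}
For every $s\in\R$, we have $D(K_s)=\infty$.
\end{lem}

\begin{proof}
Put $\Delta(s)\coloneqq D(K_s)$.
This function is lower semicontinuous, and it is even since $K_{-s}(v)=K_s(-v)$.
For $j\ge1$, formula \eqref{eq:ABC} gives
\[
A^j(v)=u_j+\frac{(1-u_j)^2v}{1-u_jv},\qquad u_j\coloneqq\frac{j}{j+\sqrt2}\in(0,1).
\]
We have $h=h_{A^j}$ on $A^j([-1,1])$, because the word $A^j$ does not contain $C$.
By Lemma~\ref{lem:tangent}, the function $K_s$ has the tangent $K_{s'}$ at $u_j$, where
\[
s'=s-\frac{u_j}{1-\kappa}+\frac{\kappa}{2(1-\kappa)}\cdot2u_j=s-u_j.
\]
Therefore
\begin{equation}\label{eq:shift}
\Delta(s-u_j)\le D(K_s|_{[0,1]})\le\Delta(s).
\end{equation}
As $\Delta$ is even, we also have $\Delta(s+u_j)\le\Delta(s)$.
So $\Delta$ is invariant under the group generated by the $u_j$.
This group is dense in $\R$, because $0\ne u_{j+1}-u_j\to0$.
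By lower semicontinuity, $\Delta$ is constant.
Finally, since $K_0$ is even, \eqref{eq:shift} gives
\[
\Delta(0)=2D(K_0|_{[0,1]})\ge2\Delta(-u_1)=2\Delta(0).
\]
As $\Delta(0)>0$, the constant is $\infty$.
\end{proof}

\subsection{Tangents at typical points}

\begin{lem}\label{lem:typical}
At almost every $z\in[-1,1]$, the function $\Xi$ has a nonconstant tangent $f^*$ with $D(f^*)=\infty$.
\end{lem}

\begin{proof}
For each $i$, the intervals $\gamma([-1,1])$ with $\gamma$ a word of length $i$ form a partition of $[-1,1]$.
We discard their countably many endpoints.
Every other point $z$ lies in a unique such interval $Z_i=\gamma_i([-1,1])$, and $\gamma_{i+1}$ is obtained from $\gamma_i$ by appending a letter on the right.
Let $\bar\gamma_i$ be $\gamma_i$ followed by the increasing affine map from $Z_i$ onto $[-1,1]$.

Call $i$ \emph{good} if $\gamma_i$ ends in one of the blocks $C$, $AB$, $BA$.
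There are infinitely many good $i$.
Otherwise the appended letters would eventually all be $A$ or all be $B$, and $z$ would be an endpoint.
Each of the three blocks $\eta$ maps $[-1,1]$ into $(-1,1)$.
By \eqref{eq:contraction}, it follows that $|Z_i|\to0$.
Moreover, if $\gamma_i$ ends in $\eta$, its pole lies in $\eta^{-1}(\mathbb P^1(\R)\smallsetminus(-1,1))$, a compact set disjoint from $[-1,1]$.
So for good $i$ the maps $\bar\gamma_i$ lie in a compact set of M\"obius automorphisms of $[-1,1]$.

On $Z_i$ we have
\begin{equation}\label{eq:local}
h=h_{\gamma_i}+Q_i,\qquad Q_i\coloneqq\sum_{J\in\calJ,\ \tau J\supseteq Z_i}P_{\tau J},
\end{equation}
and $Q_i$ is a polynomial of degree at most $2$ there.
The intervals in this sum are nested, and by \eqref{eq:contraction} their lengths decrease at least by the factor $\kappa$ at each step.
Hence $|Q_i''|=\sum2/|\tau J|\le c_0/|Z_i|$ with $c_0\coloneqq2/(1-\kappa)$.
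Thus $Q_i'$ varies by at most $c_0$ on $Z_i$.

Let $S_i(z)$ be the slope of the chord of $h$ over $Z_i$.
The sequence $(S_i)$ is a martingale for normalized Lebesgue measure.
By Lemma~\ref{lem:h}, the function $h_{\gamma_i}$ vanishes at the endpoints of both $Z_i$ and $Z_{i+1}$.
So $S_i$ and $S_{i+1}$ are values of $Q_i'$ on $Z_i$, and $|S_{i+1}-S_i|\le c_0$.
Almost surely, a martingale with bounded increments either converges to a finite limit or has $\limsup=+\infty$ and $\liminf=-\infty$ \cite[Theorem 4.3.1]{Durrett}.
In either case $\liminf|S_i|<\infty$, since the increments are bounded.

Fix such a point $z$, and a sequence of indices $i$ along which $S_i(z)$ is bounded.
Let $i'$ be the first good index after $i$.
On $Z_{i'}$, the difference $Q_{i'}-Q_i$ is either $0$ or $P_{Z_{i'}}$.
So $|Q_{i'}'|\le|S_i|+c_0+1$ there.
By \eqref{eq:local}, the rescaling \eqref{eq:rescale} of $h$ over $Z_{i'}$ is $h_{\bar\gamma_{i'}}$ plus a polynomial of degree at most $2$ with bounded coefficients.
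Passing to a subsequence, we obtain a tangent of $h$ at $z$ of the form $h_\gamma+Q$.

By \eqref{eq:Xi}, we have $\Xi=\alpha_0+\alpha_1h$ with $\alpha_0,\alpha_1$ smooth and $\alpha_1>0$.
Along the same intervals, $\Xi$ therefore has a tangent $f^*=\alpha_1(z)(h_\gamma+\tilde Q)$, where $\tilde Q$ is a polynomial.
By Lemma~\ref{lem:tangent}, some $\alpha_1(z)K_s$ is in turn a tangent of $f^*$.
So $f^*$ is not constant, and $D(f^*)=\infty$ by Lemma~\ref{lem:infinite}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
Suppose that a level set of $\Xi$ has positive measure.
Choose a density point $z$ of it to which Lemma~\ref{lem:typical} applies.
The rescalings \eqref{eq:rescale} at $z$ are constant on subsets of $[-1,1]$ whose measures tend to $2$.
So every tangent at $z$ is constant, a contradiction.
Hence there are no atoms.

Fix $b>0$, and call a bounded open interval $U$ \emph{heavy} if $|\Xi^{-1}(U)|>b|U|$.
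Let $\Omega_b$ be the union of the heavy intervals.
A compact subset of $\Omega_b$ can be covered by finitely many heavy intervals so that no point lies in more than two of them.
Hence $|\Omega_b|\le4/b$.

We claim that $\Xi^{-1}(\Omega_b)$ has full measure.
If not, choose a density point $z$ of its complement to which Lemma~\ref{lem:typical} applies.
Let $f^*=\lim f_j$ be the tangent given by that lemma.
There is an interval $U$ with $|(f^*)^{-1}(U)|>b|U|$.
By \eqref{eq:Fatou}, we have $|f_j^{-1}(U)|>b|U|$ for large $j$.
Then the interval $\Xi(c_j)+r_jU$ is heavy, and its preimage fills a proportion at least $b|U|/2$ of $[c_j-r_j,c_j+r_j]$.
This contradicts the choice of $z$.

Thus the image measure is carried by $\bigcap_{b\in\Z_{>0}}\Omega_b$, which has Lebesgue measure zero.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
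For $n\ge1$ and $k\ge0$ with $\gcd(n,2k+1)=1$, put
\[
X(n,k,l)\coloneqq\nu(n+2k+1,n)-n-k+l\,k(n-1).
\]
By \eqref{eq:loops}, we have $I_{m,n}=X(n,(m-n-1)/2,0)$.
Each step of the recursion for $\tilde I$ decreases $n+k$ and preserves the coprimality.
So it suffices to check that $X$ satisfies this recursion.

We have $\nu(n+1,n)=n$ by Proposition~\ref{prop:step}, and $\nu(2k+2,1)=k+1$ by the second reciprocity law.
Hence $X=0$ if $k=0$ or $n=1$. From now on let $k\ge1$ and $n\ge2$.

If $2k+1<n$, the first law gives
\[
X(n,k,l)-X(n-2k-1,k,l)=(k+1)^2-(2k+1)+lk(2k+1)=lk+(2l+1)k^2.
\]
If $2k+1>2n$, that is, if $k\ge n$, the second law gives
\[
X(n,k,l)-X(n,k-n,l)=\frac{n(n+1)}2-n+ln(n-1)=\Big(l+\frac12\Big)(n^2-n).
\]
Iterating these identities yields the first two cases of the recursion.

Finally, let $n<2k+1<2n$, and put $n'\coloneqq2k-n+1$ and $k'\coloneqq n-k-1$.
Then $k=n'+k'$ and $n=n'+2k'+1$, and
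\[
E_0\coloneqq2k^2+n^2-n-2nk+k=k^2+k'^2+k'=k(n-1)-k'(n'-1).
\]
The third law, applied to $(n'+2k'+1,n')$, gives
\begin{align*}
&X(n,k,l)-X(n',k',l+1)\\
&\qquad=(k'+1)^2+\frac{n'(n'+1)}2+n'(2k'+1)-(2k'+1)-n'+lE_0-k'(n'-1)\\
&\qquad=lE_0+\frac{n'(n'+1)}2+n'k'+k'^2+k'
=\Big(l+\frac12\Big)E_0+\frac k2.
\end{align*}
This is the third case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distribution}]
We return to the coordinate $x$, and let $\mu$ be the image under $\Xi$ of the probability measure $\frac4\pi\frac{dx}{1+x^2}$ on $[0,1]$.
Counting lattice points in a sector gives $N(m,n)=\frac\pi8(m^2+n^2)+O(m)$, however ties are broken.
By Theorem~\ref{thm:asymptotic},
\begin{equation}\label{eq:xi}
\xi(m,n)=\Xi\Big(\frac nm\Big)+O\Big(\frac{\gcd(m,n)}m\Big).
\end{equation}

The number of pairs with $E\le m^2+n^2\le(1+g)E$ is asymptotic to $\pi gE/8$.
Among them, those with $\gcd(m,n)>E^{1/4}$ number $O\big(\sum_{e>E^{1/4}}E/e^2\big)=O(E^{3/4})$.
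For all other pairs, the error in \eqref{eq:xi} is $O(E^{-1/4})$.
The angles $\arctan(n/m)$ become equidistributed in $[0,\pi/4]$, and $\Xi$ is continuous.
Hence the distribution of $\xi(m,n)$ converges weakly to $\mu$.

Since $\tau$ is a diffeomorphism, $\mu$ has the same null sets as the measure in Proposition~\ref{prop:singular}.
This proves (2) and (3).
By (2), the distribution functions converge at every $c\in\R$.

The support of $\mu$ is the range of $\Xi$, which is $[0,(2-\sqrt2)/\pi]$ by Lemma~\ref{lem:h}.
The ratios $n/m$ of primitive pairs are dense in $[0,1]$.
So \eqref{eq:xi} shows that the same interval is the set of limit points along primitive pairs, which completes the proof of (1).
\end{proof}

\begin{rem}
The maximum of $\Xi$ is attained at $x=\sqrt2-1$.
Thus $\xi(m,n)\to(2-\sqrt2)/\pi=0.1864\ldots$ along the pairs $(2,1),(5,2),(12,5),(29,12),\dots$ of consecutive Pell numbers.
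Their nodal counts are $1,4,17,83,\dots$.
\end{rem}

\end{document}
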